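\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\RR}{\mathrm{R}}

\begin{document}
\title[Bounded orbits and Berger--Wang formulas]
{Bounded orbits and the generalized Berger--Wang formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 47D03; Secondary 46H05}
\keywords{Joint spectral radius, Berger--Wang formula, measure of
noncompactness, Ramsey's theorem}

\begin{abstract}
A short elementary proof is given of the Shulman--Turovskii formula
$\rho(M)=\max\{\rho_e(M),r(M)\}$ for the joint spectral radius of a precompact
set of operators on an arbitrary Banach space. The operators are restricted to
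the vectors with bounded orbits, and there Ramsey's theorem for triangles yields
an almost idempotent product. No radicals, ergodic theory or spectral theory of
compact operators are used. The versions of the formula for normed algebras are
deduced as well.
\end{abstract}
\maketitle

\section{Introduction}

The growth of products of elements of a bounded set $M$ in a normed algebra is
measured by the \emph{joint spectral radius}, which goes back to the 1960 note
of Rota and Strang \cite{RS}:
\begin{equation}\label{jsr}
\rho(M)=\lim_{n\to\infty}\|M^n\|^{1/n}=\inf_{n\geq1}\|M^n\|^{1/n}.
\end{equation}
Here $M^n$ consists of all products of $n$ elements of $M$, and
$\|E\|=\sup_{x\in E}\|x\|$. For $M=\{a\}$ this is the spectral radius $\rho(a)$.
Periodic products give a lower bound for $\rho(M)$, the \emph{BW-radius}
\[
r(M)=\limsup_{n\to\infty}\ \sup_{a\in M^n}\rho(a)^{1/n}.
\]
For matrices the bound is exact, by the theorem of Berger and Wang \cite{BW}.
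Shulman and Turovskii showed that it remains exact for precompact sets of
compact operators \cite{ST00}. They later removed the compactness of the
operators: every precompact set $M$ of operators on a Banach space satisfies the
\emph{operator BW-formula}
\begin{equation}\label{op}
\rho(M)=\max\{\rho_e(M),r(M)\},
\end{equation}
where $\rho_e$ is the joint spectral radius computed in the Calkin algebra. This
was done in \cite{ST02} for reflexive spaces and in \cite{ST08,TS12} in general.
The last two papers also contain two versions of \eqref{op} for normed algebras,
called \emph{mixed} and \emph{algebraic}.

We know of two earlier proofs of \eqref{op}; see \cite{KST} for the history. The
proof in \cite{ST08,TS12} passes to multiplication operators and uses three
topological radicals. It takes as known the case of compact operators, the case
where the generated semigroup is bounded, and Turovskii's theorem on Volterra
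semigroups \cite{Tur}. The proof of Morris \cite{Mor} rests on Thieullen's
multiplicative ergodic theorem in Banach spaces and on a semi-uniform
subadditive ergodic theorem.

The proof below uses none of these results. Suppose that $\rho_e(M)<\rho(M)=1$,
and let $\Y$ be the space of vectors with bounded orbits. We show that the
semigroup generated by $M$ is bounded on $\Y$ (Lemma~\ref{bounded}) and that the
joint spectral radius on $\Y$ is still $1$ (Lemma~\ref{full}). After a
renorming, $M$ therefore consists of contractions. A colouring argument then
finds arbitrarily long products that are almost idempotent and not small
(Lemma~\ref{contr}). They have spectral radius at least $1/2$, and so $r(M)=1$.
Beyond basic facts on normed spaces, the only result we quote in this proof is
Ramsey's theorem for triangles.

Several of the ideas have predecessors. For matrices, reduction to a bounded
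semigroup through an invariant subspace is the plan of Berger and Wang \cite{BW}
and of Elsner \cite{El}, who finishes by the pigeonhole principle; see also
\cite{Br}. That reduction proceeds by induction on the dimension. The main point
of the present note is that Lemmas \ref{bounded} and \ref{full} achieve it in
one step and in any dimension. The sets $K_s$ in Lemma~\ref{full} are unit balls
of the almost extremal norms of Rota and Strang \cite{RS} (compare \cite{El}).
The compactness argument there is akin to the one for leading sequences in
\cite[Section 6]{ST00}. Nonzero idempotents occur as limits of long products in
\cite[Corollary 6.12]{ST00} and in \cite{Br}, and finding idempotent factors by
Ramsey's theorem is a standard device for finite semigroups (see, for example,
\cite{Je}). Finally, our passage from operators to algebras is a condensed form
of arguments in \cite{TS12}. It is included so that all three formulas receive
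complete proofs.

\section{Preliminary results}

Normed spaces and algebras are not assumed to be complete, nor subspaces to be
closed. Operators are bounded and linear, and ideals are two-sided. The closed
unit ball of $\X$ is written $\X_\odot$. \emph{Precompact} means totally
bounded, and an operator $T$ is \emph{compact} if $T\X_\odot$ is precompact.
Sums and products of sets are taken elementwise, $M$ is always nonempty, and
$M^0=\{1\}$. The spectral radius is always understood as
$\rho(T)=\lim\|T^k\|^{1/k}$. Hence $\rho(M)$ and $r(M)$ are unchanged by
completion and by equivalent renorming, and do not increase under restriction to
an invariant subspace.

The \emph{Hausdorff seminorm} $\|T\|_\chi$ is the infimum of the
$\varepsilon>0$ such that finitely many balls of radius $\varepsilon$ cover
$T\X_\odot$. It is submultiplicative, and putting it in place of the norm in
\eqref{jsr} defines the \emph{Hausdorff radius} $\rho_\chi(M)$. Clearly
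$\|T\|_\chi\leq\|T-S\|$ for every compact $S$, so
\begin{equation}\label{chain}
\rho_\chi(M)\leq\rho_e(M)\leq\rho(M).
\end{equation}

Call a bounded set $M$ of operators on $\X$ \emph{asymptotically compact} if for
each $\varepsilon>0$ there is $m\geq1$ such that $M^m\X_\odot$ is a finite union
of sets of diameter at most $\varepsilon$. This property is evidently preserved
by completion, by equivalent renorming, and by restriction to an invariant
subspace.

\begin{lemma}\label{ac}
A precompact set $M$ of operators with $\rho_\chi(M)<1$ is asymptotically
compact.
\end{lemma}

\begin{proof}
Take $m$ such that $\|T\|_\chi<\varepsilon/4$ for all $T\in M^m$, and a finite
$\varepsilon/4$-net $N\subset M^m$ for the precompact set $M^m$. Then
$N\X_\odot$ has a finite $\varepsilon/4$-net, and this is an
$\varepsilon/2$-net for $M^m\X_\odot$.
\end{proof}

\begin{lemma}\label{idem}
If an operator $T$ satisfies $\|T\|\geq1/2$ and $\|T^2-T\|\leq1/4$, then
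$\rho(T)\geq1/2$.
\end{lemma}

\begin{proof}
The inequality $\|T^k\|\geq\frac12\|T^{k-1}\|$ holds for $k=1$. If it holds for
$k$, then
\[
\|T^{k+1}\|\geq\|T^k\|-\|T^{k-1}(T^2-T)\|
\geq\|T^k\|-\tfrac14\|T^{k-1}\|\geq\tfrac12\|T^k\|.
\]
Thus $\|T^k\|\geq2^{-k}$ for all $k$.
\end{proof}

We need \emph{Ramsey's theorem} \cite{Ram} only in its simplest form: for every
$c$ there is $l$ such that, whenever the pairs from $\{0,1,\dots,l\}$ are
coloured with $c$ colours, some three numbers have all three of their pairs of
one colour.

\section{Asymptotically compact sets of operators}

\subsection{Vectors with bounded orbits}
In this subsection $M$ is an asymptotically compact set of operators on a Banach
space $\X$, and
\[
\Y=\Big\{x\in\X:\ \sup_{k\geq0}\|M^kx\|<\infty\Big\}.
\]
This subspace is invariant for $M$. We write $M|\Y$ for the set of restrictions.

\begin{lemma}\label{bounded}
The sequence $b_k=\|M^k\Y_\odot\|$ is bounded.
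\end{lemma}

\begin{proof}
Since $M|\Y$ is asymptotically compact, there are $m\geq1$ and a finite set
$F\subset\Y$ with $M^m\Y_\odot\subset F+\frac12\Y_\odot$. The number
$C=\sup_k\|M^kF\|$ is finite by the definition of $\Y$. Applying $M^k$ to the
inclusion gives $b_{k+m}\leq C+b_k/2$. By induction,
$b_k\leq\max\{2C,b_0,\dots,b_{m-1}\}$ for all $k$.
\end{proof}

\begin{lemma}\label{full}
If $\rho(M)=1$, then $\rho(M|\Y)=1$.
\end{lemma}

\begin{proof}
For $0<s<1$ put
\[
K_s=\{x\in\X:\ \|(sM)^kx\|\leq1\text{ for all }k\geq0\}.
\]
Then $sMK_s\subset K_s\subset\X_\odot$. Since $\rho(sM)<1$, the set $K_s$
contains a ball centred at $0$. We claim that
\begin{equation}\label{large}
\|M^nK_s\|\geq1\quad\text{for all }n\geq1.
\end{equation}
Otherwise $M^nK_s\subset q\X_\odot$ for some $n$ and some $0<q<1$. Then
\[
(sM)^kM^nK_s=M^n(sM)^kK_s\subset M^nK_s\subset q\X_\odot
\quad\text{for all }k\geq0,
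\]
which says that $M^nK_s\subset qK_s$. Iterating, we get
$M^{ni}K_s\subset q^i\X_\odot$ for all $i$. As $K_s$ contains a ball centred at
$0$, this gives $\rho(M)^n\leq q<1$, a contradiction.

Now fix $n\geq1$ and put $s_j=2^{-1/j}$ for $j\geq1$. By \eqref{large} with
$n+j$ in place of $n$, we can choose
\[
x_j\in\tfrac12M^jK_{s_j}=(s_jM)^jK_{s_j}
\quad\text{with}\quad\|M^nx_j\|\geq\tfrac13 .
\]
For $j\geq m$ we have $x_j\in(s_jM)^mK_{s_j}\subset M^m\X_\odot$. So each of the
sets $M^m\X_\odot$ contains all but finitely many terms of $(x_j)$. By
asymptotic compactness the sequence is precompact, and a subsequence converges
to some $x\in\X$.

Since $x_j\in K_{s_j}$, we have $\|M^kx_j\|\leq2^{k/j}$. Each map
$z\mapsto\|M^kz\|$ is a continuous seminorm, so in the limit $\|M^kx\|\leq1$ for
all $k\geq0$, and $\|M^nx\|\geq1/3$. Thus $x\in\Y_\odot$ and
$\|M^n\Y_\odot\|\geq1/3$. As $n$ was arbitrary, $\rho(M|\Y)=1$.
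\end{proof}

\subsection{Almost idempotent products}
We treat sets of contractions first. The general case will then follow from the
two lemmas above.

\begin{lemma}\label{contr}
Let $M$ be an asymptotically compact set of operators on a normed space $\X$. If
$\|M\|\leq1$ and $\rho(M)=1$, then $r(M)=1$.
\end{lemma}

\begin{proof}
Put $\varepsilon=1/48$. The sets $M^m\X_\odot$ decrease with $m$. Hence, for
every sufficiently large $m$, the set $E=M^m\X_\odot\subset\X_\odot$ has a
partition into nonempty sets $E_1,\dots,E_d$ of diameter at most $\varepsilon$.
Fix such an $m$ and points $e_i\in E_i$.

Every operator $S$ in the semigroup $G=\bigcup_{n\geq m}M^n$ maps $\X_\odot$
into $E$. Define the \emph{type} of $S$ to be the map $\tau$ of $\{1,\dots,d\}$
into itself for which $Se_i\in E_{\tau(i)}$. If $S,S'\in G$ have the same type
and $y\in E$, say $y\in E_i$, then
\begin{equation}\label{type}
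\|Sy-S'y\|\leq\|S(y-e_i)\|+\|Se_i-S'e_i\|+\|S'(e_i-y)\|\leq3\varepsilon.
\end{equation}

Let $l$ be given by Ramsey's theorem for $d^d$ colours. Since $\|M^{ml}\|\geq1$
by \eqref{jsr}, there are $S_1,\dots,S_l\in M^m$ with
$\|S_1\cdots S_l\|\geq3/4$. Colour each pair $i<j$ in $\{0,\dots,l\}$ by the
type of $S_{i+1}\cdots S_j$. A monochromatic triple $i<j<k$ gives operators
$P=S_{i+1}\cdots S_j$ and $Q=S_{j+1}\cdots S_k$ such that $P$, $Q$ and $PQ$ have
the same type. Moreover $\|PQ\|\geq3/4$, because the omitted factors are
contractions.

Apply \eqref{type} to both terms of $P^2-P=P(P-Q)+(PQ-P)$. We obtain
$\|(P^2-P)y\|\leq6\varepsilon=1/8$ for $y\in E$, and therefore
\[
\|(P^2-P)S\|\leq\tfrac18\quad\text{for all }S\in G.
\]
For $T=P^2$ it follows that
\begin{gather*}
\|T\|\geq\|P^2Q\|\geq\|PQ\|-\tfrac18>\tfrac12,\\
\|T^2-T\|=\|(P^2-P)P^2+(P^2-P)P\|\leq\tfrac14 .
\end{gather*}
By Lemma~\ref{idem}, $\rho(T)\geq1/2$. Since $T\in G$ and $m$ may be arbitrarily
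large, there are infinitely many $n$ for which $M^n$ contains an operator of
spectral radius at least $1/2$. Hence $r(M)\geq1=\rho(M)$.
\end{proof}

\begin{theorem}\label{core}
If $M$ is an asymptotically compact set of operators on a normed space $\X$ and
$\rho(M)=1$, then $r(M)=1$.
\end{theorem}

\begin{proof}
We may assume that $\X$ is complete. By Lemma~\ref{bounded}, the formula
$|y|=\sup_{k\geq0}\|M^ky\|$ defines an equivalent norm on $\Y$. In this norm
$M|\Y$ is an asymptotically compact set of contractions, and $\rho(M|\Y)=1$ by
Lemma~\ref{full}. Lemma~\ref{contr} now gives
$1=r(M|\Y)\leq r(M)\leq\rho(M)=1$.
\end{proof}

\section{The BW-formulas}

\subsection{The operator formula}
We obtain \eqref{op}, which is \cite[Theorem 4.6]{TS12}, together with its
version for the Hausdorff radius.

\begin{theorem}\label{main}
For every precompact set $M$ of operators on a normed space,
\[
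\rho(M)=\max\{\rho_\chi(M),r(M)\}=\max\{\rho_e(M),r(M)\}.
\]
\end{theorem}

\begin{proof}
In view of \eqref{chain} and $r(M)\leq\rho(M)$, it suffices to show that
$\rho_\chi(M)<\rho(M)$ implies $r(M)=\rho(M)$. Dividing $M$ by $\rho(M)$, we may
assume that $\rho_\chi(M)<\rho(M)=1$. Then $M$ is asymptotically compact by
Lemma~\ref{ac}, and $r(M)=1$ by Theorem~\ref{core}.
\end{proof}

Precompactness of $M$ entered only through Lemma~\ref{ac}. For instance, if $M$
is \emph{collectively compact}, that is, $M\X_\odot$ is precompact, then all
scalar multiples of $M$ are asymptotically compact. So Theorem~\ref{core} also
gives $\rho(M)=r(M)$ for such sets, a result announced in \cite{Mis}.

\subsection{The mixed formula}
Let $A$ be a normed algebra, and write $\LL_ax=ax$ and $\RR_ax=xa$. For a
bounded set $M\subset A$ put $\LL_M\RR_M=\{\LL_a\RR_b:a,b\in M\}$ and
$\rho^\chi(M)=\rho_\chi(\LL_M\RR_M)^{1/2}$. The next result is
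\cite[Theorem 4.5]{TS12}. There it is the source of the operator formula; here
it is a consequence, by the computation of \cite[Lemma 2.1]{TS12}.

\begin{theorem}\label{mixed}
$\rho(M)=\max\{\rho^\chi(M),r(M)\}$ for every precompact set $M\subset A$.
\end{theorem}

\begin{proof}
The set $N=\LL_M\RR_M$ is precompact, and $N^n=\LL_{M^n}\RR_{M^n}$. From
$\|N^n\|\leq\|M^n\|^2$ and $\|M^{2n+1}\|\leq\|N^n\|\,\|M\|$ we get
$\rho(N)=\rho(M)^2$. From $\|(\LL_a\RR_b)^k\|\leq\|a^k\|\,\|b^k\|$ we get
$r(N)\leq r(M)^2$. Theorem~\ref{main} gives
\[
\rho(M)^2=\max\{\rho_\chi(N),r(N)\}
\leq\max\{\rho^\chi(M),r(M)\}^2\leq\rho(M)^2.\qedhere
\]
\end{proof}

\subsection{The algebraic formula}
For a closed ideal $J$ of $A$, we denote by $a/J$ and $M/J$ the images of $a$
and $M$ in $A/J$. An element $c$ is \emph{compact} in $A$ if $\LL_c\RR_c$ is a
compact operator on $A$. The ideal $J$ is \emph{hypocompact} if, for each closed
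ideal $I\neq J$ of the algebra $J$, the algebra $J/I$ has a nonzero compact
element. The computations below come from
\cite[Lemmas 3.5, 3.6, 4.7 and 4.10]{TS12}. One application of Zorn's lemma
takes the place of the transfinite chains used there.

\begin{lemma}\label{step}
Let $K$ be the closed ideal generated by a compact element $c$ of $A$. If
$M\subset A$ is precompact and $r(M)<\rho(M)$, then $\rho(M/K)=\rho(M)$.
\end{lemma}

\begin{proof}
Let $K_0$ be the linear span of the elements $pcq$, where $p,q$ lie in the
unitization of $A$. It is dense in $K$. The identity
$\LL_{pcq}\RR_{p'cq'}=\LL_p\RR_{q'}(\LL_c\RR_c)\LL_q\RR_{p'}$ shows that
$\LL_u\RR_v$ is compact for all $u,v\in K_0$. Hence, for $a,b\in M^n$,
\begin{align*}
\|\LL_a\RR_b\|_\chi&\leq\|\LL_a\RR_b-\LL_u\RR_v\|\\
&\leq\|a-u\|\,\|b\|+\|a\|\,\|b-v\|+\|a-u\|\,\|b-v\|.
\end{align*}
The infimum of the right side over $u,v\in K_0$ is at most
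$3\|M^n/K\|\,\|M^n\|$. Therefore $\rho^\chi(M)^2\leq\rho(M/K)\rho(M)$. Since
$\rho^\chi(M)=\rho(M)>0$ by Theorem~\ref{mixed}, we get $\rho(M)\leq\rho(M/K)$.
Equality follows because the quotient map is contractive.
\end{proof}

\begin{theorem}\label{alg}
Let $J$ be a closed hypocompact ideal of a normed algebra $A$. Then
$\rho(M)=\max\{\rho(M/J),r(M)\}$ for every precompact set $M\subset A$.
\end{theorem}

\begin{proof}
We may assume that $r(M)<\rho(M)=1$, and must show that $\rho(M/J)=1$. Let
$\mathcal I$ be the set of closed ideals $I\subset J$ of $A$ with $\rho(M/I)=1$,
or equivalently with $\|M^n/I\|\geq1$ for all $n$. It contains the zero ideal.

Let $I$ be the closure of the union of a chain $(I_\alpha)$ in $\mathcal I$.
Suppose that $\|M^n/I\|<1-\varepsilon$ for some $n$ and $\varepsilon>0$, and let
$F\subset M^n$ be a finite $\varepsilon$-net. Then
$\|F/I_\alpha\|<1-\varepsilon$ for some $\alpha$, so $\|M^n/I_\alpha\|<1$, which
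is impossible. Thus $I\in\mathcal I$, and Zorn's lemma applies.

Now let $I$ be a maximal element of $\mathcal I$, and suppose that $I\neq J$.
The algebra $J'=J/I$ has a compact element $a\neq0$. Then $J'$ also contains an
element $c\neq0$ that is compact in $A/I$. Indeed, if $J'a=0$, take $c=a$; then
$cxc=(ax)a=0$ for all $x\in A/I$. Otherwise take $c=ba\neq0$ with $b\in J'$;
then $cxc=b\,a(xb)a$, and $x\mapsto xb$ maps $A/I$ boundedly into $J'$.

Let $K\subset J'$ be the closed ideal of $A/I$ generated by $c$. As
$r(M/I)\leq r(M)<1$, Lemma~\ref{step} gives $\rho((M/I)/K)=1$. So the preimage
of $K$ in $A$ belongs to $\mathcal I$ and strictly contains $I$. This
contradiction shows that $I=J$.
\end{proof}

This is \cite[Theorem 4.11]{TS12}. When $J$ is the hypocompact radical
$\mathcal R_{\mathrm{hc}}(A)$, which is by definition the largest hypocompact
ideal of $A$, it becomes the algebraic BW-formula
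\[
\rho(M)=\max\{\rho(M/\mathcal R_{\mathrm{hc}}(A)),r(M)\}.
\]
Applying this in the completion $\widehat A$ shows that
$\mathcal R_{\mathrm{hc}}(A)$ may be replaced by the regular radical
$A\cap\mathcal R_{\mathrm{hc}}(\widehat A)$.

\end{document}
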